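\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}
\newtheorem{Thm}{Theorem}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Counting disjoint triples via traces of matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund, Kaski, and Kowalik (SODA 2014) proved that a weighted sum over
all triples of pairwise disjoint $q$-subsets of an $n$-element set can be
evaluated in time $n^{0.45470382\cdot 3q+O(1)}$, below the meet-in-the-middle
bound $n^{3q/2}$. Their proof constructs and solves a system of two families
of linear equations.

We give a short proof of their theorem. One inclusion--exclusion identity
turns the sum into traces of matrix products, and these are evaluated by
cutting the matrices into square blocks. The proof gives the stronger bound
$n^{\omega q/2+O(1)}$, where $\omega$ is the exponent of matrix
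multiplication. Thus $0.45470382$ can be replaced by $\omega/6<0.39548$, also
in the applications to set packings and thin subgraphs. For even $q$, no
trilinear algorithm has a smaller exponent.
\end{abstract}

\maketitle

\section{Introduction}

A path, a matching, or a set packing on $k$ elements of an $n$-element
universe can be cut into parts that constrain each other in essentially one
way: they must not overlap. To count such patterns, one may therefore
tabulate how many parts live on each subset of the universe, and then sum
over disjoint choices of subsets.

With two parts the tables have about $n^{k/2}$ entries. Algorithms with
running time $n^{k/2+O(1)}$ were found by Vassilevska and
Williams~\cite{VW09}, Koutis and Williams~\cite{KW09}, and Bj\"orklund
\emph{et al.}~\cite{BHKK09}, and extended to patterns of bounded pathwidth by
Fomin \emph{et al.}~\cite{FLRRS12}. With three parts the tables shrink to
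about $n^{k/3}$ entries, and the summation becomes the bottleneck.
Bj\"orklund, Kaski, and Kowalik~\cite{BKK14} showed that it can nevertheless
be done with an exponent below $k/2$. Our purpose is to give a simple proof
of this result.

\subsection{Weighted disjoint triples}

Fix a universe $U$ of size $n$, and denote the family of its $q$-subsets by
$\binom Uq$. The input consists of functions
$f,g,h:\binom Uq\to\mathbb Z$, and the desired output is
\begin{equation}
\label{eq:main}
\Delta(f,g,h)=\sum_{A,B,C\text{ pairwise disjoint}}f(A)g(B)h(C)\,.
\end{equation}
As in \cite{BKK14}, the integer $q\geq1$ is a constant, and the bit-length of
the input values is bounded by a fixed polynomial in $n$.

Let $\omega\geq2$ be the exponent of square matrix multiplication over the
rationals. Let $\alpha$ be the supremum of all $a$ for which an
$N\times N^a$ by $N^a\times N$ product takes $N^{2+o(1)}$ operations. The
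main theorem of \cite{BKK14} reads as follows.

\begin{Thm}[Fast weighted disjoint triples {\cite[Theorem~1]{BKK14}}]
\label{thm:main}
The value $\Delta(f,g,h)$ is computable in time
$O\bigl(n^{3q(\frac12-\tau)+c}\bigr)$, where the constant $c\geq0$ does not
depend on $q$, and
\begin{equation}
\label{eq:tau}
\tau=
\begin{cases}
\frac{(3-\omega)(1-\alpha)}{36-6(1+\omega)(1+\alpha)}
 &\text{if $\alpha\leq1/2$};\\
\frac1{18}&\text{if $\alpha\geq1/2$}.
\end{cases}
\end{equation}
\end{Thm}

We obtain it as the case $\mu=3-6\tau$ of a sharper statement, in which
$\alpha$ plays no role.

\begin{Thm}
\label{thm:sharp}
For every constant $\mu>\omega$, the value $\Delta(f,g,h)$ is computable with
$O\bigl(n^{q+(\mu-2)\lfloor q/2\rfloor}\bigr)$ arithmetic operations, and in
time $O\bigl(n^{\mu q/2+c}\bigr)$, where $c$ depends on neither $q$ nor
$\mu$. The same bounds hold when $f,g,h$ are defined on all sets of size at
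most $q$.
\end{Thm}

\noindent
\emph{Remark 1.}
The choice $\mu=\omega+1/q$ gives time $n^{\omega q/2+O(1)}$. With the
estimate $\omega<2.3728639$~\cite{LG14} used in \cite{BKK14}, the coefficient
of $3q$ drops from $0.45470382$ to below $0.39548$. With the recently
announced $\omega\leq9/4$~\cite{OAI26}, on which we do not rely, it is at
most $3/8$.

\medskip
\noindent
\emph{Remark 2.}
For $q=2,3,4$ the operation counts are $O(n^\mu)$, $O(n^{\mu+1})$, and
$O(n^{2\mu})$. With the customary convention of writing $\omega$ for $\mu$,
these are the three bounds that \cite[Theorem~2]{BKK14} obtains by a separate
case analysis.

\subsection{Counting thin subgraphs and packings}

The two applications in \cite[Theorems~3 and~4]{BKK14} inherit the smaller
exponent. In both statements $c$ is an absolute constant.

\begin{Thm}[Thin subgraphs]
\label{thm:subgraph}
The copies of a fixed $k$-vertex graph of pathwidth $p$ in a given $n$-vertex
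graph can be counted in time $O\bigl(n^{\omega k/6+2p+c}\bigr)$.
\end{Thm}

\begin{Thm}[Set packings]
\label{thm:packings}
Fix positive integers $s$ and $t$ with $3\mid t$. Given
$\mathcal F\subseteq\binom Us$, the $t$-tuples of pairwise disjoint members
of $\mathcal F$ can be counted in time $O\bigl(n^{\omega st/6+c}\bigr)$.
\end{Thm}

\subsection{On the hardness of disjoint triples}

The cost of a trilinear algorithm is measured by \emph{rank}. The rank of
$\Delta$ is the least number of terms in an expression of $\Delta$ as a sum
of products of three linear forms, one in each of $f$, $g$, and $h$. In this
model our exponent is the right one.

\begin{Thm}
\label{thm:rank}
For every even constant $q\geq2$, the rank of $\Delta$ over the rationals is
$n^{\omega q/2+o(1)}$.
\end{Thm}

In particular, if for some constants $\delta$ and $c$ the rank is
$O(n^{3q(1/2-\delta)+c})$ for all $q$, then $\omega\leq3-6\delta$. This
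sharpens the conclusion $\omega\leq3-\delta$ of \cite[Theorem~5]{BKK14}.

\subsection{Overview of techniques and discussion}

The proof in \cite{BKK14}, which is the only earlier proof of
Theorem~\ref{thm:main} that we know of, groups the triples $(A,B,C)$ by the
size of their symmetric difference and introduces an unknown for each size.
Parity transforms give a Vandermonde system for the unknowns. The most
expensive equations are replaced with equations computed by intersection
transforms and rectangular matrix multiplication, and the two costs are then
balanced.

We need none of these steps, because $\Delta$ has a direct formula. Our
starting point is the formula of Bj\"orklund \emph{et al.}~\cite{BHKK09} for
two parts, which they trace back to Kennes. With
$\hat f(S)=\sum_{A\supseteq S}f(A)$, it reads
\[
\sum_{A\cap B=\emptyset}f(A)g(B)=\sum_X(-1)^{|X|}\hat f(X)\hat g(X)\,.
\]
For three parts, the analogous formula has one summation set for each pair of
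parts and a fourth set common to all three. Once the fourth set is fixed,
what remains is a weighted count of triangles, that is, the trace of a
product of three matrices. The matrices are small because $\hat f$, $\hat g$,
and $\hat h$ vanish on sets of more than $q$ elements.

The tools are classical. Counting triangles by matrix multiplication goes
back to Itai and Rodeh~\cite{IR78}, and indexing the matrices by subsets to
Ne\v{s}et\v{r}il and Poljak~\cite{NP85}. Fomin, Peng, and
Saurabh~\cite{FPS26} have recently written a different inclusion--exclusion
sum, for structured instances of set cover, as a sum of traces.

The closest work after \cite{BKK14} concerns homomorphisms. Curticapean,
Dell, and Marx~\cite{CDM17}, building on Lov\'asz, expand subgraph counts
into homomorphism counts. They count patterns with $e$ edges in time
$e^{O(e)}n^{0.174e+o(e)}$, which for long paths and large matchings is better
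than Theorem~\ref{thm:subgraph}. Their theorem does not cover arbitrary
weights on $q$-sets. The expansion extends to hypergraphs~\cite{BBDRW25},
however, and Austrin, Kaski, and Kubjas~\cite{AKK19} evaluate homomorphism
forms of branchwidth $b$ with $O(n^{\mu b/2})$ operations (see also
Dorn~\cite{D06}). A hypergraph with three edges of size at most $q$ has
branchwidth at most $q$, so in hindsight these general tools point to the
same exponent $\omega q/2$. We have not seen this connection recorded. Our
argument can be read as an explicit form of it, in which a five-term identity
does the work of M\"obius inversion over set partitions, and no
decompositions or tensor networks are needed.

\subsection{Organization}

We derive the formula in \S\ref{sect:formula} and evaluate it in
\S\ref{sect:evaluation}. These two sections are the entire proof of
Theorems~\ref{thm:main} and~\ref{thm:sharp}. Theorems~\ref{thm:subgraph},
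\ref{thm:packings}, and~\ref{thm:rank} follow in \S\ref{sect:subgraphs},
\S\ref{sect:packings}, and \S\ref{sect:rank}.

\section{The trace formula}
\label{sect:formula}

Extend $f,g,h$ by zero to all subsets of $U$. For $S\subseteq U$, put
\[
\hat f(S)=\sum_{A\supseteq S}f(A)\,,
\]
and define $\hat g$ and $\hat h$ likewise. All three vanish when $|S|>q$. We
write $[\,\cdot\,]$ for the indicator of a condition.

\subsection{Inclusion--exclusion for three sets}

\begin{Lem}
\label{lem:ie}
With the sum ranging over all quadruples of pairwise disjoint sets
$W,X,Y,Z\subseteq U$, the value $\Delta(f,g,h)$ equals
\begin{equation}
\label{eq:ie}
\sum_{W,X,Y,Z}2^{|W|}(-1)^{|X|+|Y|+|Z|}\,
\hat f(W\cup X\cup Y)\,\hat g(W\cup Y\cup Z)\,\hat h(W\cup Z\cup X)\,.
\end{equation}
\end{Lem}

\begin{proof}
Let $A,B,C\subseteq U$ have indicator vectors $(a_u)$, $(b_u)$, $(c_u)$. Then
\[
[A,B,C\text{ pairwise disjoint}]
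=\prod_{u\in U}\bigl(1+2a_ub_uc_u-c_ua_u-a_ub_u-b_uc_u\bigr)\,,
\]
because the factor of $u$ equals $1,1,0,0$ when $u$ lies in $0,1,2,3$ of the
sets, respectively. Expand the product, and let $W,X,Y,Z$ be the sets of
elements that contribute their second, third, fourth, and fifth term. The
result is
\[
\sum_{W,X,Y,Z}2^{|W|}(-1)^{|X|+|Y|+|Z|}
[W\cup X\cup Y\subseteq A]\,[W\cup Y\cup Z\subseteq B]\,
[W\cup Z\cup X\subseteq C]\,.
\]
Multiply by $f(A)g(B)h(C)$ and sum over all $A,B,C$.
\end{proof}

\subsection{The matrices}

Group the terms of \eqref{eq:ie} by the set $W$ and by the sizes $x,y,z$ of
$X,Y,Z$. A term vanishes unless
\begin{equation}
\label{eq:sizes}
|W|+\max(x+y,\,y+z,\,z+x)\leq q\,.
\end{equation}
For each such $(W,x,y,z)$, let $X,Y,Z$ range independently over the subsets
of $U\setminus W$ of sizes $x,y,z$, and define three matrices by
\begin{align*}
F(X,Y)&=[X\cap Y=\emptyset]\,\hat f(W\cup X\cup Y)\,,\\
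G(Y,Z)&=[Y\cap Z=\emptyset]\,\hat g(W\cup Y\cup Z)\,,\\
H(Z,X)&=[Z\cap X=\emptyset]\,\hat h(W\cup Z\cup X)\,.
\end{align*}
In $\tr(FGH)=\sum_{X,Y,Z}F(X,Y)G(Y,Z)H(Z,X)$, the brackets retain exactly the
pairwise disjoint $X,Y,Z$. Hence Lemma~\ref{lem:ie} says that
\begin{equation}
\label{eq:trace}
\Delta(f,g,h)=\sum_{(W,x,y,z)\text{ satisfying }\eqref{eq:sizes}}
2^{|W|}(-1)^{x+y+z}\tr(FGH)\,.
\end{equation}

\section{Efficient evaluation}
\label{sect:evaluation}

Our only subroutine is square matrix multiplication. For every constant
$\mu>\omega$, two $N\times N$ matrices of $b$-bit integers can be multiplied
with $O(N^\mu)$ arithmetic operations ($+$, $-$, $\times$, and exact
division) on integers of $O(b+\log N)$ bits. This is the usual recursion on a
fixed bilinear algorithm \cite[Chapter~15]{BCS97}, with its denominators
cleared.

\subsection{Evaluating the traces}
\label{sect:traces}

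\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
First tabulate $\hat f$ on the sets of size at most $q$, by adding each input
value $f(A)$ to the entries of the at most $2^q$ subsets of $A$. Do the same
for $\hat g$ and $\hat h$. This takes $O(n^q)$ operations.

Now evaluate \eqref{eq:trace}. There are at most $(q+1)^4$ choices for the
sizes $w=|W|$, $x$, $y$, $z$, so it suffices to bound the cost of one choice.
Put $m=\min(x,y,z)$. For each of the at most $n^w$ sets $W$, pad the three
index sets to sizes $n^x,n^y,n^z$, filling the new entries with zeros, and
cut $F,G,H$ into $n^m\times n^m$ blocks. Then
\[
\tr(FGH)=\sum_{i,j,k}\tr(F_{ij}G_{jk}H_{ki})\,.
\]
This sum has $n^{x+y+z-3m}$ terms. Each costs $O(n^{\mu m})$ operations,
which includes reading its three blocks from the tables, since $\mu>2$. The
exponent of the total cost is therefore
\[
w+(x+y+z-3m)+\mu m=(w+x+y+z-m)+(\mu-2)m\,.
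\]
Here $w+x+y+z-m$ is precisely the left-hand side of \eqref{eq:sizes}, so it
is at most $q$. The same inequality gives $2m\leq q$. Thus the exponent is at
most
\[
q+(\mu-2)\lfloor q/2\rfloor\leq\mu q/2\,.
\]

If the input values have $b$ bits, then all integers in the computation have
$O(b+\log n)$ bits, where $q$ and $\mu$ affect only the implied constant. As
$b$ is bounded by a fixed polynomial in $n$, each operation or table access
takes time $O(n^c)$ with $c$ independent of $q$ and $\mu$.
\end{proof}

\subsection{Comparing the exponents}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:sharp} with $\mu=3-6\tau$, for which
$\mu q/2=3q(\frac12-\tau)$. We must check that $\mu>\omega$, and for this we
use only the known bound $\omega<8/3$ (see \cite{LG14}). If $\alpha\geq1/2$,
then $\mu=8/3$. If $\alpha\leq1/2$, then $\omega(1+\alpha)<4$, and
\eqref{eq:tau} gives
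\[
6\tau=(3-\omega)\,\frac{1-\alpha}{(1-\alpha)+4-\omega(1+\alpha)}<3-\omega\,.
\qedhere
\]
\end{proof}

\section{Counting thin subgraphs}
\label{sect:subgraphs}

We prove Theorem~\ref{thm:subgraph} by the separator argument of
\cite{FLRRS12,BKK14}. Let $P$ be the pattern and $\Gamma$ the host graph. By
Kinnersley's theorem~\cite{K92}, the vertices of a graph of pathwidth $p$ can
be ordered so that in every prefix at most $p$ vertices have a neighbor
outside the prefix. Cut such an ordering of $P$ into consecutive intervals
$V_1,V_2,V_3$ of size at most $q=\lceil k/3\rceil$. Let $S$ be the set of
vertices with a neighbor in a later interval. Then $|S|\leq2p$, and every
edge of $P$ lies inside $S\cup V_i$ for some $i$.

Fix an injection $\varphi:S\to V(\Gamma)$. Let $f_i(A)$ be the number of
injective homomorphisms $P[S\cup V_i]\to\Gamma$ that extend $\varphi$ and map
$V_i\setminus S$ onto $A$. We tabulate $f_i$ by trying all the at most $n^q$
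maps from $V_i\setminus S$. Three such extensions, one for each $i$, combine
to a homomorphism $P\to\Gamma$, which is injective exactly when their three
sets $A$ are pairwise disjoint. Hence $\Delta(f_1,f_2,f_3)$ counts the
injective homomorphisms $P\to\Gamma$ that extend $\varphi$.

Evaluate it by Theorem~\ref{thm:sharp} with $\mu=\omega+1/q$, sum over the at
most $n^{2p}$ choices of $\varphi$, and divide by the number of automorphisms
of $P$. This gives the number of copies of $P$ in time
$n^{\omega k/6+2p+O(1)}$. \qed

\section{Counting set packings}
\label{sect:packings}

We prove Theorem~\ref{thm:packings}, again following the reduction in
\cite{BKK14}. Put $q=st/3$. For $A\in\binom Uq$, let $f(A)$ be the number of
$(t/3)$-tuples of pairwise disjoint members of $\mathcal F$ with union $A$.
We tabulate $f$ by listing all $|\mathcal F|^{t/3}\leq n^q$ tuples. Cutting a
$t$-tuple into its first, middle, and last third shows that the required
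count is $\Delta(f,f,f)$. Apply Theorem~\ref{thm:sharp} with
$\mu=\omega+1/q$. \qed

\section{On the hardness of disjoint triples}
\label{sect:rank}

It remains to prove Theorem~\ref{thm:rank}. We use the standard fact that the
trilinear form $\tr(FGH)$ on $N\times N$ matrices has rank at least
$N^\omega$, and rank $O(N^\mu)$ for every $\mu>\omega$
\cite[Chapter~15]{BCS97}.

The entries of the blocks in \S\ref{sect:traces} are linear forms in $f$,
$g$, and $h$, respectively. The count made there thus shows that $\Delta$ has
rank $O(n^{\mu q/2})$ for every $\mu>\omega$.

For the lower bound we encode matrices on a universe with three parts, as in
\cite[\S6]{BKK14}. Let $n\geq3q$, $r=q/2$, and
$\ell=\lfloor n/(3r)\rfloor\geq2$. Choose $3r$ disjoint $\ell$-subsets of $U$
and divide them into three groups of $r$. A \emph{transversal} of a group
consists of one element from each of its $r$ sets, so each group has
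$N=\ell^r$ transversals. The matrix that indicates which pairs of
transversals of one group are disjoint is $D=(J-I)^{\otimes r}$, where $J$ is
the $\ell\times\ell$ all-ones matrix. It is invertible, since $J-I$ has the
eigenvalues $\ell-1$ and $-1$.

Let $F,G,H$ be arbitrary $N\times N$ matrices. For transversals $K_1,K_2,K_3$
of the three groups, set
\[
\begin{split}
f(K_1\cup K_2)&=F(K_1,K_2)\,,\\
g(K_2\cup K_3)&=G(K_2,K_3)\,,\\
h(K_3\cup K_1)&=H(K_3,K_1)\,,
\end{split}
\]
and let $f,g,h$ be zero on all other $q$-sets. Three sets $A,B,C$ of these
shapes comprise two transversals of each group, and they are pairwise
disjoint exactly when the two transversals are disjoint in every group. Hence
\[
\Delta(f,g,h)=\tr(FD\,GD\,HD)\,.
\]
Substituting $FD^{-1},GD^{-1},HD^{-1}$ for $F,G,H$ yields $\tr(FGH)$. Linear
substitutions in the three arguments do not increase rank, so $\Delta$ has
rank at least $N^\omega=\Omega(n^{\omega q/2})$. \qed

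\end{document}
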